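\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\mathbf e}

\title{The exact range of positivity for alternating sums\\ of products of $q$-binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Jouhet and Zeng proved that
\[
\qb{n_1+n_m}{n_1}^{-1}\sum_k(-1)^kq^{f(k)}\prod_{i=1}^m\qb{n_i+n_{i+1}}{n_i+k}
\qquad(n_{m+1}=n_1)
\]
lies in $\N[q]$ when $f(k)=jk^2+\binom k2$ and $0\le j\le m-1$. For $m\ge2$ we find all integer-valued polynomials $f$ with $f(0)=0$ for which this holds for all $n_1,\dots,n_m$. They are $\alpha\binom{k+1}2+\beta\binom k2$ with $0\le\alpha,\beta\le m$ and $\alpha+\beta$ odd; the Guo--Jouhet--Zeng theorem is the line $\beta=\alpha+1$. We prove this for a larger family of sums, and so also extend a recent theorem of Guo and Liu to its exact range.
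\end{abstract}

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$. Write $(x;q)_j=\prod_{i=0}^{j-1}(1-xq^i)$ and $(q)_j=(q;q)_j$, with $1/(q)_j=0$ for $j<0$. For $j\in\Z$ and $N\in\N$ put
\[
[j]=\frac{1-q^j}{1-q},\qquad \qb Nj=\frac{(q)_N}{(q)_j(q)_{N-j}}.
\]

Let $m\ge2$ and $0\le h\le m$. Put $\epsilon_i=1$ for $1\le i\le h$ and $\epsilon_i=0$ for $h<i\le m$. Call $\n=(n_1,\dots,n_m)\in\N^m$ \emph{$h$-admissible} if $n_i\ge\epsilon_i$ for all $i$. With $n_0=n_m$, define
\begin{equation}\label{eq:B}
B_h(\n;k)=\prod_{i=1}^m\qb{n_{i-1}+n_i-\epsilon_i}{n_{i-1}-k},
\qquad
D_h(\n)=\qb{n_m+n_1-\epsilon_1}{n_m},
\end{equation}
and, for integers $\alpha,\beta$,
\[
T^h_{\alpha,\beta}(\n)=\sum_{k\in\Z}(-1)^kq^{\alpha\binom{k+1}2+\beta\binom k2}B_h(\n;k),
\qquad
S^h_{\alpha,\beta}(\n)=\frac{T^h_{\alpha,\beta}(\n)}{D_h(\n)}.
\]
The product and the divisor in the abstract are $B_0$ and $D_0$. Note that $k^2=\binom{k+1}2+\binom k2$.

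\subsection*{Known results}

Calkin \cite{Calkin} proved that $\binom{2n}n$ divides $\sum_k(-1)^k\binom{2n}{n+k}^m$. To our knowledge, the strongest positivity theorems for the sums above are the following two.

\begin{itemize}
\item Guo, Jouhet and Zeng \cite[Theorem 1.3]{GJZ} proved that $S^0_{\alpha,\alpha+1}(\n)\in\N[q]$ for $0\le\alpha\le m-1$.

\item Liu \cite[Theorem 2]{Liu} proved in 2026 that, for $r,s\ge2$, $0\le a\le s$, $1\le b\le r$ and cyclically indexed positive integers $x_i,y_j$,
\[
\frac{(q)_{x_1}(q)_{y_1}(q)_{x_r+y_s+1}}{(q)_{x_1+x_r+1}(q)_{y_1+y_s}}
\sum_k(-1)^kq^{ak^2+(2b-1)\binom k2}
\prod_{i=1}^r\qb{x_i+x_{i+1}+1}{x_i+k}\prod_{j=1}^s\qb{y_j+y_{j+1}}{y_j+k}
\]
lies in $\N[q]$. Guo had proved the case $b=r$ and conjectured the rest; see \cite[Section 1]{Liu}. By \eqref{eq:R} below, this expression equals
\[
S^r_{a,\,a+2b-1}(x_1+1,\dots,x_r+1,y_s,\dots,y_1).
\]
So it covers $2\le h\le m-2$, $0\le\alpha\le m-h$ and $\beta-\alpha\in\{1,3,\dots,2h-1\}$.
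\end{itemize}
Other sequels to \cite{GJZ}, such as \cite{CP,GW}, prove further divisibility properties.

\subsection*{New results}

\begin{thm}\label{thm:main}
Let $m\ge2$ and $0\le h\le m-1$, and let $f$ be an integer-valued polynomial with $f(0)=0$. Then
\[
D_h(\n)^{-1}\sum_k(-1)^kq^{f(k)}B_h(\n;k)\in\N[q]
\quad\text{for every $h$-admissible $\n$}
\]
if and only if $f(k)=\alpha\binom{k+1}2+\beta\binom k2$ for integers $\alpha,\beta$ with
\[
0\le\alpha\le m-h,\qquad 0\le\beta\le m+h,\qquad \alpha+\beta\ \text{odd}.
\]
\end{thm}

For $h=0$ the sum is symmetric in $\alpha$ and $\beta$. Up to this symmetry, the theorem replaces the $m$ exponents of \cite{GJZ} by $\lfloor(m+1)^2/4\rfloor$ exponents. For $2\le h\le m-2$ it replaces the $h(m-h+1)$ exponents of \cite{Liu} by $\lfloor(m-h+1)(m+h+1)/2\rfloor$. In each case no further polynomial exponent is possible. For example, for every odd $m\ge3$,
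\[
\qb{2n}n^{-1}\sum_{k=-n}^n(-1)^k\left(q^{\binom k2}\qb{2n}{n+k}\right)^m\in\N[q].
\]

As all $n_i\to\infty$, Jacobi's triple product identity shows that $S^h_{\alpha,\beta}$ tends to
\[
\frac{(q^\alpha;q^M)_\infty(q^\beta;q^M)_\infty(q^M;q^M)_\infty}{(q)_\infty^{m-1}},\qquad M=\alpha+\beta.
\]
Up to a power of $(q)_\infty$, the theorem of \cite{GJZ} thus corresponds to one Andrews--Gordon product for each odd modulus, and Theorem~\ref{thm:main} to all of them.

We also settle the question for the undivided sum, where $\alpha+\beta$ may be even. Put
\[
\Omega_{m,h}=\{(\alpha,\beta)\in\Z^2:\ 0\le\alpha\le m-h,\ \ 0\le\beta\le m+h,\ \ 0<\alpha+\beta<2m\}.
\]
The pairs in Theorem~\ref{thm:main} are the elements of $\Omega_{m,h}$ with odd sum.

\begin{thm}\label{thm:even}
Let $m,h,f$ be as in Theorem~\ref{thm:main}. Then $\sum_k(-1)^kq^{f(k)}B_h(\n;k)\in\N[q]$ for every $h$-admissible $\n$ if and only if $f(k)=\alpha\binom{k+1}2+\beta\binom k2$ with $(\alpha,\beta)\in\Omega_{m,h}$. For all these pairs we also have
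\[
(-q;q)_{n_1-\epsilon_1}\,S^h_{\alpha,\beta}(\n)\in\N[q].
\]
\end{thm}

Corollary 4.6 of \cite{GJZ} is proved there only for $q=1$, by a separate argument. It now has a positive $q$-analogue.

\begin{cor}
Let $n\ge0$, $0\le r\le s$, $t\ge1$ and $r+s+t\ge2$. If $0\le\alpha\le2r+t$, $0\le\beta\le2s+t$ and $\alpha+\beta$ is odd, then
\[
\qb{2n}n^{-1}\sum_k(-1)^kq^{\alpha\binom{k+1}2+\beta\binom k2}
\qb{2n+1}{n+k+1}^r\qb{2n+1}{n+k}^s\qb{2n}{n+k}^t\in\N[q].
\]
\end{cor}

\begin{proof}
In Theorem~\ref{thm:main} take $m=r+s+t$ and $h=s-r$. Let $\n$ consist of $h$ entries $n+1$, one entry $n$, $r$ copies of the pair $(n+1,n)$, and $t-1$ entries $n$, in this order.
\end{proof}

\subsection*{Method}

The recurrence and the reciprocity of \cite{GJZ} preserve $|\alpha-\beta|$. They reduce the case $h=0$ to the corner $(\alpha,\beta)=(0,m)$, where neither helps. At the corner we use a step in the spirit of the Bailey lattice \cite{AAB}. This step produces negative terms, and the main work is to absorb them.

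Two tools do this. One is an expansion by the $q$-Pascal rules (Section~\ref{sec:pascal}), modelled on the recurrence method for partitions with prescribed hook differences \cite{hook}. It gives upper bounds as well as lower bounds. The other is the unimodality of $q$-binomial coefficients, which Andrews \cite{AndFJS} also used to prove the positivity of a quotient.

\section{Basic identities}

We write $F\succeq G$ if $F,G\in\Z[q,q^{-1}]$ and $F-G$ has nonnegative coefficients. If $\alpha,\beta\ge0$, then $T^h_{\alpha,\beta}$ is a polynomial, and $D_h$ has constant term $1$. So $S^h_{\alpha,\beta}\succeq0$ implies $S^h_{\alpha,\beta}\in\N[q]$.

Throughout, $z=q^k$, and $\e_i$ is the $i$th unit vector. We often omit the argument $k$. For a finitely supported function $F$ on $\Z$ put
\[
L_{\alpha,\beta}(F)=\sum_k(-1)^kq^{\alpha\binom{k+1}2+\beta\binom k2}F(k).
\]
Then
\begin{equation}\label{eq:L}
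L_{\alpha,\beta}(zF)=L_{\alpha+1,\beta-1}(F),\quad
L_{\alpha,\beta}(q^{k^2}F)=L_{\alpha+1,\beta+1}(F),\quad
L_{\alpha,\beta}(F(-k))=L_{\beta,\alpha}(F).
\end{equation}

For $h$-admissible $\n$ let $R_h=B_h/D_h$, so that $S^h_{\alpha,\beta}=L_{\alpha,\beta}(R_h)$. Explicitly,
\begin{equation}\label{eq:R}
R_h(\n;k)=(q)_{n_1-\epsilon_1}(q)_{n_m}\prod_{i=2}^m(q)_{n_{i-1}+n_i-\epsilon_i}
\prod_{i=1}^m\frac1{(q)_{n_i-\epsilon_i+k}(q)_{n_i-k}}.
\end{equation}
Thus $R_0$ is even in $k$, and it is supported on $k=0$ if some $n_i$ is $0$. The function $R_m$ is invariant under $k\mapsto1-k$, which fixes $\binom k2$ and changes the sign $(-1)^k$. Hence
\begin{equation}\label{eq:sym}
S^0_{\alpha,\beta}=S^0_{\beta,\alpha},\qquad L_{0,M}(R_m)=0\quad(M\in\Z).
\end{equation}
From \eqref{eq:R} we also read off
\begin{align}
R_1(\n)&=\frac{1-q^{n_1}z}{1-q^{n_1}}\,R_0(\n)&&(n_1\ge1),\label{eq:c1}\\
R_0(\n-\e_1)&=\frac{1-q^{n_1}/z}{1-q^{n_1+n_2}}\,R_1(\n)&&(n_1\ge1),\label{eq:c2}\\
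R_{m-1}(\n-\e_m)&=\frac{1-q^{n_m}/z}{1-q^{n_m}}\,R_m(\n)&&(\text{all }n_i\ge1).\label{eq:c3}
\end{align}
Take $x=y=q^{n_1}$ in the identity
\begin{equation}\label{eq:xy}
1-xy=(1-xz)+xz(1-y/z),
\end{equation}
multiply by $R_0(\n)/(1-x)$, and apply $L_{\alpha,\beta}$. By \eqref{eq:L} and \eqref{eq:c1},
\begin{equation}\label{eq:two}
(1+q^{n_1})S^0_{\alpha,\beta}(\n)=S^1_{\alpha,\beta}(\n)+q^{n_1}S^1_{\beta-1,\alpha+1}(\n)\qquad(n_1\ge1).
\end{equation}

Replacing $q$ by $q^{-1}$ multiplies $\qb Nj$ by $q^{-j(N-j)}$. It therefore multiplies $R_0(\n;k)$ by $q^{mk^2-\Delta}$, where $\Delta=\sum_{i=1}^{m-1}n_in_{i+1}$. As in \cite{GJZ}, this gives the reciprocity
\begin{equation}\label{eq:dual}
S^0_{m-\alpha,m-\beta}(\n)=q^{\Delta}\cdot\Bigl(S^0_{\alpha,\beta}(\n)\big|_{q\to q^{-1}}\Bigr).
\end{equation}

For $l\in\N$ put $P_l=P_l(k)=1/\bigl((q)_{l+k}(q)_{l-k}\bigr)$. We use three classical identities, valid for $a,b,c,l\in\N$ and $k\in\Z$:
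\begin{align}
q^{k^2}(q)_{a+b}(q)_{b+c}(q)_{a+c}\,P_aP_bP_c
&=\sum_{l=0}^{\min(a,b,c)}\frac{q^{l^2}(q)_{a+b+c-l}}{(q)_{a-l}(q)_{b-l}(q)_{c-l}}\,P_l,\label{eq:saal}\\
q^{k^2}(q)_{a+b}\,P_aP_b&=\sum_{l=0}^{\min(a,b)}\frac{q^{l^2}}{(q)_{a-l}(q)_{b-l}}\,P_l,\label{eq:chu}\\
L_{0,1}(x^kP_l)&=\frac{(x;q)_l(q/x;q)_l}{(q)_{2l}}.\label{eq:binom}
\end{align}
Both sides of \eqref{eq:saal} are even in $k$ and vanish for $|k|>\min(a,b,c)$. For $0\le k\le\min(a,b,c)$ it is the $q$-Pfaff--Saalsch\"utz sum \cite[(II.12)]{GR}, with upper parameters $q^{k-a},q^{k-b},q^{k-c}$ and lower parameters $q^{2k+1},q^{k-a-b-c}$. Identity \eqref{eq:chu} is its limit as $c\to\infty$, and \eqref{eq:binom} is the finite $q$-binomial theorem.

Finally, we use the classical fact that \emph{every product of $q$-binomial coefficients has a symmetric and unimodal coefficient sequence} \cite[Section 3.5]{AndBook}.

\section{A Pascal expansion and an upper bound}\label{sec:pascal}

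\begin{lem}\label{lem:walk}
Let $1\le h\le m-1$, let $\n$ be $h$-admissible, and let $(\alpha,\beta)\in\Omega_{m,h}$. Put $M=\alpha+\beta$. As a function of $k$, $z^\alpha B_h(\n)$ is a finite linear combination, with coefficients in $\N[q]$, of functions of two types:
\begin{enumerate}
\item[\rm(I)] $z^\gamma B_0(\n')$, where $\gamma\ge1$, $(\gamma,M-\gamma)\in\Omega_{m,0}$, $\n'\in\N^m$, $n'_1=n_1-1$ and $n'_m=n_m$;
\item[\rm(II)] $B_m(\n'')$, where $\n''$ is $m$-admissible, $n''_1=n_1$ and $n''_m=n_m$.
\end{enumerate}
The same expansion holds with every $B$ replaced by $R$.
\end{lem}

\begin{proof}
Apply the two $q$-Pascal rules to the factor $\qb{n_h+n_{h+1}}{n_h-k}$, which has index $i=h+1$ in \eqref{eq:B}. Since $n_h\ge1$, this gives
\begin{align}
B_h(\n)&=q^{n_h}z^{-1}B_{h+1}(\n)+B_{h-1}(\n-\e_h),\label{eq:p1}\\
B_h(\n)&=B_{h+1}(\n)+q^{n_{h+1}}z\,B_{h-1}(\n-\e_h).\label{eq:p2}
\end{align}
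The vector $\n-\e_h$ is $(h-1)$-admissible, and $\n$ is $(h+1)$-admissible unless $n_{h+1}=0$. If $n_{h+1}=0$, the product $B_{h+1}(\n)$ is identically zero and we discard it. Indeed, its factor $\qb{n_h-1}{n_h-k}$ vanishes for $k\le0$, and the cyclically next factor has lower index $-k$.

If $\alpha>0$ and $\beta<m+h$, use \eqref{eq:p1}. It expresses $z^\alpha B_h$ through $z^{\alpha-1}B_{h+1}$ and $z^\alpha B_{h-1}$, and
\[
(\alpha-1,\beta+1)\in\Omega_{m,h+1},\qquad(\alpha,\beta)\in\Omega_{m,h-1}.
\]
Otherwise $\alpha=0$ or $\beta=m+h$. Since $h<m$ and $0<M<2m$, in both cases $\alpha<m-h$ and $\beta>0$. Now use \eqref{eq:p2}. It expresses $z^\alpha B_h$ through $z^{\alpha}B_{h+1}$ and $z^{\alpha+1}B_{h-1}$, and
\[
(\alpha,\beta)\in\Omega_{m,h+1},\qquad(\alpha+1,\beta-1)\in\Omega_{m,h-1}.
\]

Repeat this on each term until its index $h$ reaches $0$ or $m$. Each step lowers the nonnegative integer $2\sum_in_i-h$ by one, so the process ends. After a step that lowers $h$, the exponent of $z$ is at least $1$. At $h=m$ the exponent is $0$, by the definition of $\Omega_{m,m}$. The entry $n_m$ never changes, and $n_1$ changes only in a step from $h=1$ to $h=0$. This proves the expansion. The last assertion follows because $D_h(\n)=D_0(\n')=D_m(\n'')$.
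\end{proof}

Apply $L_{0,M}$ to the expansion. By \eqref{eq:sym} the terms of type (II) vanish, and we obtain the following.

\begin{cor}\label{cor:walk}
Under the hypotheses of Lemma~\ref{lem:walk}, $S^h_{\alpha,\beta}(\n)$ is an $\N[q]$-linear combination of sums $S^0_{\gamma,M-\gamma}(\n')$ with $(\gamma,M-\gamma)\in\Omega_{m,0}$, $n'_1=n_1-1$ and $n'_m=n_m$. The same holds with $T$ in place of $S$.
\end{cor}

Let $\mathcal A(m)$ be the statement that $S^h_{\alpha,\beta}(\n)\succeq0$ for all $0\le h\le m-1$, all $h$-admissible $\n\in\N^m$, and all $(\alpha,\beta)\in\Omega_{m,h}$ with odd sum. This is the ``if'' part of Theorem~\ref{thm:main}. By Corollary~\ref{cor:walk}, \emph{$\mathcal A(m)$ follows from its case $h=0$.}

The next lemma turns positivity into upper bounds.

\begin{lem}\label{lem:upper}
Let $m\ge3$ be odd and assume $\mathcal A(m)$. For $\n\in\N^m$ with $n_1\ge1$,
\[
S^1_{0,m}(\n)\preceq(1+q^{n_1})\,S^0_{0,m}(\n),
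\qquad
S^1_{0,m}(\n)\preceq[n_1+n_2]\,S^0_{0,m}(\n-\e_1).
\]
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:two}, since $(m-1,1)\in\Omega_{m,1}$.

For the second, put $r=n_1-1$. By \eqref{eq:c2},
\[
[n_1+n_2]R_0(\n-\e_1)-R_1(\n)=\bigl([n_1-k]-1\bigr)R_1(\n)=q\,[r-k]\,R_1(\n).
\]
So we must show that $L_{0,m}([r-k]R_1(\n))\succeq0$. Expand $R_1(\n)$ by Lemma~\ref{lem:walk} with $(\alpha,\beta)=(0,m)$, and treat each term separately.

In a term $z^\gamma R_0(\n')$ of type (I) we have $1\le\gamma\le m$ and $n'_1=r$. If $r=0$, then $R_0(\n')$ is supported on $k=0$ and the term contributes $0$. If $r\ge1$, then \eqref{eq:L} and \eqref{eq:c1} give
\[
L_{0,m}\bigl([r-k]z^\gamma R_0(\n')\bigr)
=L_{m-\gamma,\gamma}\bigl([r+k]R_0(\n')\bigr)
=[r]\,S^1_{m-\gamma,\gamma}(\n')\succeq0,
\]
because $(m-\gamma,\gamma)\in\Omega_{m,1}$.

For a term $R_m(\n'')$ of type (II), put $s=n''_m\ge1$ and write $[r-k]=[r-s]+q^{r-s}[s-k]$. By \eqref{eq:sym} and \eqref{eq:c3},
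\[
L_{0,m}\bigl([r-k]R_m(\n'')\bigr)=q^{r-s}[s]\,S^{m-1}_{0,m}(\n''-\e_m)\succeq0,
\]
because $(0,m)\in\Omega_{m,m-1}$.
\end{proof}

\section{Two inequalities for $q$-binomial coefficients}

\begin{lem}\label{lem:H}
Fix $N\in\N$. Put $H_j=\qb{N+j}j$ for $j\ge0$, and $H_{-1}=0$.
\begin{enumerate}
\item[\rm(i)] If $j,r,s\ge0$ and $r+s\le N$, then $H_j\succeq(1-q^r)(1-q^s)H_{j-1}$.
\item[\rm(ii)] If $j\ge1$ and $1\le l\le N/2$, then $(q^{-l}+q^l)H_j\succeq H_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that
\begin{equation}\label{eq:gf}
\sum_{j\ge0}H_jt^j=\prod_{i=0}^N\frac1{1-q^it}.
\end{equation}

(i) We may assume $r,s\ge1$. Multiply \eqref{eq:gf} by
\[
1-(1-q^r)(1-q^s)t=(1-t)(1-q^{r+s}t)+q^rt\,(1-q^st)+q^st.
\]
In each term on the right, the factors $1-q^it$ are distinct and occur in the denominator of \eqref{eq:gf}. So each of the three resulting series has nonnegative coefficients.

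(ii) Call $F\in\N[q]$ \emph{good} if $(q^{-l}+q^l)F\succeq F$. Sums of good polynomials are good, and so is the product of a good polynomial with any element of $\N[q]$.

Every residue class modulo $l$ has at least two elements in $\{0,\dots,N\}$. So this set can be partitioned into blocks of the form $\{e,e+l\}$ or $\{e,e+l,e+2l\}$. Group the factors of \eqref{eq:gf} by blocks, and put $X=q^l$. The coefficient of $t^i$ in the product over one block is a power of $q$ times
\[
\sum_{v=0}^iX^v\qquad\text{or}\qquad
\sum_{v=0}^{2i}\Bigl(1+\Bigl\lfloor\frac{\min(v,2i-v)}2\Bigr\rfloor\Bigr)X^v,
\]
respectively. For $i\ge1$, each coefficient of these polynomials in $X$ is at most the sum of its two neighbours, so both are good. Now $H_j$ is a sum of products of such block coefficients. Since $j\ge1$, each product has a factor with $i\ge1$. Hence $H_j$ is good.
\end{proof}

\section{Proof of positivity in Theorem~\ref{thm:main}}

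We prove $\mathcal A(m)$ by induction on $m$. As noted above, it suffices to treat $h=0$. So let $0\le\alpha,\beta\le m$ with $\alpha+\beta$ odd.

\subsection{Reduction to the corner}

Let $m=2$. By \eqref{eq:binom}, $L_{0,1}(P_l)$ is $1$ for $l=0$ and $0$ otherwise. Then \eqref{eq:chu} gives $S^0_{1,2}(a,b)=L_{0,1}(q^{k^2}R_0(a,b))=1$. The other three pairs follow from \eqref{eq:sym} and \eqref{eq:dual}.

Let $m\ge3$ and $\n=(a,b,c,\dots)$. From \eqref{eq:L}, \eqref{eq:R} and \eqref{eq:chu} we get, as in \cite[Lemma 2.1]{GJZ},
\[
S^0_{\alpha,\beta}(a,b,c,\dots)=\sum_{l=0}^{\min(a,b)}q^{l^2}\qb al\qb{b+c}{b-l}\,S^0_{\alpha-1,\beta-1}(l,c,\dots).
\]
With $\mathcal A(m-1)$, this settles the case $\alpha,\beta\ge1$. By \eqref{eq:dual}, the case $\alpha,\beta\le m-1$ follows. By symmetry, only the case
\[
(\alpha,\beta)=(0,m),\qquad m\text{ odd},
\]
remains. From now on $H_j$ is as in Lemma~\ref{lem:H}, with $N=a+c$.

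Let $m=3$. By \eqref{eq:binom}, $L_{0,1}(z^{-1}P_l)$ is $1$ for $l=0$, is $-q^{-1}$ for $l=1$, and is $0$ for $l\ge2$. Hence \eqref{eq:saal} and Lemma~\ref{lem:H}(i) give
\[
S^0_{0,3}(a,b,c)=L_{0,1}\bigl(z^{-1}q^{k^2}R_0(a,b,c)\bigr)=H_b-(1-q^a)(1-q^c)H_{b-1}\succeq0.
\]

\subsection{An expansion at the corner}

Let $m\ge5$ be odd and $\n=(a,b,c,d,n_5,\dots,n_m)$. For $l\ge0$ let $\n^{(l)}=(l,d,n_5,\dots,n_m)$, a vector of length $m-2$. Put
\[
p_l=S^0_{0,m-2}(\n^{(l)})\quad(l\ge0),\qquad
u_l=S^1_{0,m-2}(\n^{(l)})\quad(l\ge1),\qquad u_0=0.
\]
By $\mathcal A(m-2)$ and Lemma~\ref{lem:upper},
\begin{equation}\label{eq:pu}
p_l\succeq0,\qquad 0\preceq u_l\preceq(1+q^l)p_l,\qquad u_{l+1}\preceq[l+1+d]\,p_l\qquad(l\ge0).
\end{equation}

Let $\lambda=\min(a,b,c)$. For $0\le l\le\lambda$ define
\[
C_l=q^{l^2}\qb al\qb{c+d}{c-l},\qquad K_l=C_lH_{b-l},
\]
and put $K_{\lambda+1}=0$. By \eqref{eq:R} and \eqref{eq:saal} we have $q^{k^2}R_0(\n)=\sum_{l=0}^\lambda K_lR_0(\n^{(l)})$. By \eqref{eq:L} we have $L_{0,m}(F)=L_{0,m-2}(z^{-1}q^{k^2}F)$. Therefore
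\begin{equation}\label{eq:first}
S^0_{0,m}(\n)=\sum_{l=0}^\lambda K_l\,L_{0,m-2}\bigl(z^{-1}R_0(\n^{(l)})\bigr).
\end{equation}
For $l=0$ the last factor is $p_0$, since only $k=0$ contributes. For $l\ge1$ we use
\[
z^{-1}=q^l+q^{-l}(1-q^lz)-q^{-l}(1-q^lz)(1-q^l/z).
\]
With \eqref{eq:c1} and \eqref{eq:c2}, this shows that the last factor in \eqref{eq:first} equals
\[
q^lp_l+(q^{-l}-1)u_l-q^{-l}(1-q^l)(1-q^{l+d})\,p_{l-1}.
\]
Collecting terms, we obtain
\begin{equation}\label{eq:W}
S^0_{0,m}(\n)=\sum_{l=0}^\lambda W_l,\qquad W_l=A_lp_l+(q^{-l}-1)K_lu_l,
\end{equation}
where
\begin{equation}\label{eq:E}
A_l=q^lK_l-E_l,\qquad E_l=q^{-l-1}(1-q^{l+1})(1-q^{l+1+d})K_{l+1}.
\end{equation}
We have
\[
(1-q^{l+1})\qb a{l+1}=(1-q^{a-l})\qb al,\qquad
(1-q^{l+1+d})\qb{c+d}{c-l-1}=(1-q^{c-l})\qb{c+d}{c-l}.
\]
So for $0\le l\le\lambda$, by Lemma~\ref{lem:H}(i),
\begin{equation}\label{eq:A}
A_l=q^lC_l\bigl(H_{b-l}-(1-q^{a-l})(1-q^{c-l})H_{b-l-1}\bigr)\succeq0.
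\end{equation}
In particular $W_0=A_0p_0\succeq0$. The next two lemmas deal with the other terms.

\subsection{Absorbing the negative terms}

\begin{lem}\label{lem:generic}
If $1\le l\le\lambda$ and $l<b$, then $W_l\succeq0$.
\end{lem}

\begin{proof}
Let $G$ be obtained from $(1-q^{-l})K_l$ by deleting the terms with negative coefficients. Then $G\succeq0$ and $(q^{-l}-1)K_l\succeq-G$. By \eqref{eq:pu},
\[
W_l\succeq A_lp_l-Gu_l\succeq\bigl(A_l-(1+q^l)G\bigr)p_l.
\]
So it suffices to show that $A_l-(1+q^l)G\succeq0$.

The coefficients of $K_l$ are symmetric and unimodal about the exponent
\[
\sigma_l=l^2+\frac{l(a-l)+(c-l)(d+l)+(b-l)(a+c)}2=\frac{b(a+c)+d(c-l)}2.
\]
For $x\in\Z-\sigma_l$, let $\kappa(x)$, $\eta(x)$ and $g(x)$ be the coefficients of $q^{\sigma_l+x}$ in $K_l$, $E_l$ and $G$. Then $\kappa(x)$ is a nonincreasing function of $|x|$. Hence
\begin{equation}\label{eq:g}
g(x)=\max\{\kappa(x)-\kappa(x+l),0\}=
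\begin{cases}0,&x\le-l/2,\\ \kappa(x)-\kappa(x+l),&x\ge-l/2.\end{cases}
\end{equation}

Let $\tilde\kappa(y)$ be the coefficient of $q^{\sigma_l-d/2+y}$ in $K_{l+1}$. Since $\sigma_{l+1}=\sigma_l-d/2$, this is a nonincreasing function of $|y|$; it is zero if $l=\lambda$. Put $\rho=l+1+d/2$. By \eqref{eq:E},
\[
\eta(x)=\tilde\kappa(x+\rho)+\tilde\kappa(x-\rho)-\tilde\kappa(x+d/2)-\tilde\kappa(x-d/2).
\]
So $\eta$ is even. Also $\eta(x)\le0$ for $|x|<l/2$, because then $|x\pm\rho|>(l+d)/2>|x\pm d/2|$.

By \eqref{eq:g}, the coefficient of $q^{\sigma_l+x}$ in $A_l-(1+q^l)G$ is
\[
\kappa(x-l)-\eta(x)-g(x)-g(x-l)=
\begin{cases}
\kappa(x-l)-\eta(x),&x\le-l/2,\\
\kappa(x+l)-\eta(x),&x\ge l/2,\\
\kappa(x-l)+\kappa(x+l)-\kappa(x)-\eta(x),&|x|<l/2.
\end{cases}
\]
The first expression is the coefficient of $q^{\sigma_l+x}$ in $A_l$. Since $\kappa$ and $\eta$ are even, the second is the coefficient of $q^{\sigma_l-x}$ in $A_l$. Both are nonnegative by \eqref{eq:A}.

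For the third, note that $b-l\ge1$ and $2l\le a+c$. Lemma~\ref{lem:H}(ii), multiplied by $C_l$, gives $\kappa(x-l)+\kappa(x+l)\ge\kappa(x)$. Since $\eta(x)\le0$ in this range, the third expression is nonnegative too.
\end{proof}

The term $W_b$ occurs only when $b\le\min(a,c)$, and it can have negative coefficients. We combine it with the preceding term.

\begin{lem}\label{lem:top}
If $1\le b\le\min(a,c)$, then $W_{b-1}+W_b\succeq0$.
\end{lem}

\begin{proof}
Put $l=b-1$, $r=a-l$ and $s=c-l$, so that $N=a+c=r+s+2l$. We have
\[
(q^{-b}-1)K_b=q^{l^2+l}(1-q^r)\qb al\qb{c+d}{c-b},
\qquad
[b+d]\qb{c+d}{c-b}=[s]\qb{c+d}{c-l}.
\]
By \eqref{eq:pu} and \eqref{eq:A} we have $A_bp_b\succeq0$ and $0\preceq u_b\preceq[b+d]p_l$. Therefore
\begin{equation}\label{eq:Wb}
W_b\succeq-q^{l^2+l+r}\qb al\qb{c+d}{c-b}u_b\succeq-q^lC_l\,q^r[s]\,p_l.
\end{equation}

Next, $K_l=C_l[N+1]$, so $(q^{-l}-1)K_l=q^{-l}C_l[l](1-q^{N+1})$. Since $0\preceq u_l\preceq(1+q^l)p_l$,
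\[
(q^{-l}-1)K_lu_l\succeq-q^{N+1-l}C_l\,[l](1+q^l)\,p_l=-q^lC_l\,q^{r+s+1}[2l]\,p_l.
\]
(For $l=0$ both sides are zero.) Now $[N+1]-q^{r+s+1}[2l]=[r+s+1]$, so \eqref{eq:A} gives
\begin{equation}\label{eq:Wl}
W_l\succeq q^lC_l\bigl([r+s+1]-(1-q^r)(1-q^s)\bigr)p_l.
\end{equation}
Finally,
\[
[r+s+1]-(1-q^r)(1-q^s)-q^r[s]=q[r]+q^s.
\]
Adding \eqref{eq:Wb} and \eqref{eq:Wl} gives $W_l+W_b\succeq q^lC_l\,(q[r]+q^s)\,p_l\succeq0$.
\end{proof}

If $b=0$ or $b>\min(a,c)$, then every term of \eqref{eq:W} is $\succeq0$, by \eqref{eq:A} and Lemma~\ref{lem:generic}. Otherwise $\lambda=b\ge1$. Then the terms with $l\le b-2$ are $\succeq0$ for the same reason, and the last two terms are covered by Lemma~\ref{lem:top}. In both cases $S^0_{0,m}(\n)\succeq0$. This proves $\mathcal A(m)$ and completes the induction. \qed

\section{Proof of positivity in Theorem~\ref{thm:even}}

By Corollary~\ref{cor:walk}, it suffices to treat $h=0$. We show that
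\[
T^0_{\alpha,\beta}(\n)\in\N[q]\quad\text{and}\quad(-q;q)_{n_1}S^0_{\alpha,\beta}(\n)\in\N[q]
\qquad\text{for all }(\alpha,\beta)\in\Omega_{m,0},
\]
by induction on $n_1+n_m$. If $n_1n_m=0$, then $D_0(\n)=1$ and only $k=0$ contributes, so both claims hold.

Let $n_1,n_m\ge1$. By \eqref{eq:sym} we may assume $\alpha\le\beta$. Then $\alpha\le m-1$ and $\beta\ge1$, so $(\alpha,\beta)$ and $(\beta-1,\alpha+1)$ both lie in $\Omega_{m,1}$. Let $\n^*=(n_m,\dots,n_1)$. We have
\[
B_0(\n^*)=B_0(\n),\qquad B_1(\n)=\frac{1-q^{n_1}z}{1-q^{n_1+n_m}}B_0(\n).
\]
So \eqref{eq:xy}, with $x=q^{n_1}$ and $y=q^{n_m}$, gives $B_0(\n;k)=B_1(\n;k)+q^{n_1}zB_1(\n^*;-k)$. Hence
\begin{equation}\label{eq:T}
T^0_{\alpha,\beta}(\n)=T^1_{\alpha,\beta}(\n)+q^{n_1}T^1_{\beta-1,\alpha+1}(\n^*).
\end{equation}
Apply Corollary~\ref{cor:walk} to the right sides of \eqref{eq:T} and \eqref{eq:two}. Every vector $\n'$ that arises has $n'_1+n'_m=n_1+n_m-1$, and those arising from \eqref{eq:two} have $n'_1=n_1-1$. By induction, the first claim follows from \eqref{eq:T}. The second follows from \eqref{eq:two} multiplied by $(-q;q)_{n_1-1}$. \qed

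\section{Necessity of the conditions}

Let $0\le h\le m-1$, and let $f$ be an integer-valued polynomial with $f(0)=0$. Suppose that $\sum_k(-1)^kq^{f(k)}B_h(\n;k)\succeq0$ for all $h$-admissible $\n$. This holds under the positivity hypothesis of either theorem. Take $n_i=n+\epsilon_i$. Then
\[
B_h(\n;k)=\qb{2n+1}{n+k}^h\qb{2n}{n+k}^{m-h},\qquad D_h(\n)=\qb{2n}n.
\]
The product vanishes for $|k|>n$. For $|k|\le n$ it has constant term $1$ and is monic of degree $mn^2+hn-mk^2+hk$.

Suppose $\deg f\ge3$, and let $n$ be large and odd. If $f$ is unbounded below on $\Z$, its minimum on $\{-n,\dots,n\}$ is attained only at one or both endpoints. The lowest coefficient of the sum is then negative. Otherwise $f$ has even degree at least $4$ and positive leading coefficient. Then the maximum of $f(k)-mk^2+hk$ is attained only at one or both endpoints, and the highest coefficient of the sum is negative. Both cases are impossible.

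So $\deg f\le2$, and $f(k)=\alpha\binom{k+1}2+\beta\binom k2$ with the integers $\alpha=f(1)$ and $\beta=f(-1)$. For $n=1$ the sum is
\begin{equation}\label{eq:n1}
[3]^h[2]^{m-h}-q^\alpha[3]^h-q^\beta.
\end{equation}
Its first term is monic of degree $m+h$ with constant term $1$. Nonnegativity therefore forces $0\le\alpha\le m-h$ and $0\le\beta\le m+h$, and it excludes the pairs $(0,0)$ and $(m-h,m+h)$. So $(\alpha,\beta)\in\Omega_{m,h}$. This completes the proof of Theorem~\ref{thm:even}.

In Theorem~\ref{thm:main}, the polynomial \eqref{eq:n1} must also be divisible by $D_h(\n)=1+q$. Its value at $q=-1$ is $-(-1)^\alpha-(-1)^\beta$, so $\alpha+\beta$ is odd. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
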